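\documentclass[10pt,oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathscr T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Extremal or glassy: $A$-localized states on trees\\ and the single-site marginals of their pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogeneous Gibbs states $\mu_A$ on a regular tree which localize on a finite set $A$ of spin values. The spins lie in any countable Abelian group, so both clock models and integer-valued height models are covered. In the whole coupling range of the existence theorem of Abbondandolo, Henning, K\"ulske and Majer, and with no further condition on the interaction, we show that $\mu_A$ is extremal if $|A|=1$ and has an atomless extremal decomposition if $|A|\ge2$. More generally, for every non-extremal homogeneous Markov chain Gibbs state, at any temperature, already the marginal of the random pure state \emph{at one site} has an atomless law, and almost surely no two sites have the same marginal. The proof rests on a zero-one law for linear subspaces of messages. Finally, we show that every ferromagnetic clock model has an interval of temperatures in which the free state is extremal although the Gibbs measure is not unique.
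\end{abstract}

\tableofcontents

\section{Introduction}

{\bf The pure states behind a homogeneous state.}
A homogeneous Gibbs measure on a tree can be a Markov chain without being extremal. On the tree of degree $d+1$, the free Ising state is extremal exactly when $d\tanh^2\beta\le1$ \cite{BRZ}, whereas uniqueness ends at $d\tanh\beta=1$. When a state $\mu$ is not extremal, one wants to know its \emph{extremal decomposition measure} $\alpha_\mu$, which is the law of the pure state selected by a $\mu$-typical configuration. We call $\mu$ \emph{glassy} if $\alpha_\mu$ has no atoms.

Gandolfo, Maes, Ruiz and Shlosman \cite{GMRS} found a continuum of pure states in the free Ising state at low temperature. Coquille, K\"ulske and Le Ny \cite{CKL} proved glassiness for low-temperature free states of ferromagnetic finite-spin models and for their perturbations. Both works use contours. Recently Jiang and Lang \cite{JL} showed that every homogeneous Markov chain state of the Potts model, at any temperature and in any uniform field, is extremal or glassy. They prove a zero-one law for the event that two independent pure states coincide on the whole tree. Their argument adapts directly to other positive interactions on finite alphabets.

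\medskip\noindent{\bf $A$-localized states.}
Abbondandolo, Henning, K\"ulske and Majer \cite{AHKM} considered gradient interactions on a countable Abelian group $S$. Under an explicit coupling condition, see \eqref{eq:range}, they constructed for a finite set $A\subset S$ a homogeneous Markov chain state $\mu_A$ which prefers the spin values in $A$. For the Potts model, extremality of such states had been studied in \cite{KR}.

K\"ulske and Schubert \cite{KS} proved that $\mu_A$ is glassy for $|A|\ge2$ under three assumptions: $S=\Z_q$, the inverse temperature is sufficiently large, and the smallest and largest costs $u,U$ of a spin change satisfy $(d^2+1)u>dU$. They posed two problems. The first is to treat infinite state spaces, as in the $p$-SOS models. The second asks whether general clock models always have an intermediate regime, in which uniqueness has been lost but a state that is non-extremal at low temperature is still extremal.

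\medskip\noindent{\bf Main results. Classification of the states $\mu_A$ and glassiness at a single site.}
We prove the following.

\noindent$\bullet$ Throughout the range \eqref{eq:range}, and for every countable $S$, the state $\mu_A$ is \emph{extremal if $|A|=1$ and glassy if $|A|\ge2$}, see Theorem \ref{thm:class}. The three assumptions of \cite{KS} are thus replaced by the condition under which $\mu_A$ was constructed. This solves the first problem.

\noindent$\bullet$ At every temperature, a non-extremal homogeneous Markov chain state is \emph{glassy at a single site}: the marginal of the random pure state at a given vertex has an atomless law. For finite $S$ the same holds for each entry of this marginal, see Theorem \ref{thm:dich}. Many pure states can share one marginal, so this strengthens the dichotomy of \cite{JL} even for the Ising and Potts models. It also extends it to infinite alphabets.

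\noindent$\bullet$ The free state of \emph{every} ferromagnetic clock model has an \emph{intermediate regime}, see Theorem \ref{thm:inter}. This answers the second question for $A=\Z_q$. For proper subsets $A$ it can happen that no $A$-localized state is extremal at any temperature, see Remark \ref{rem:potts}.

\medskip\noindent{\bf Proof ideas: Subspaces of messages, spectral bounds, Bethe free energy.}
A pure state is encoded by the likelihood vectors, or \emph{messages}, which the half-trees send from infinity. Their law solves a well-known distributional recursion \cite{MM}. Our key lemma says that this law gives mass $0$ or $1$ to every finite-dimensional subspace. We select a subspace of minimal dimension and maximal mass, a device borrowed from Furstenberg's work on random matrix products \cite{Fu}. Two further observations make it work here. Reversibility makes the recursion injective in each argument, even if the transfer operator is singular. Moreover, a subspace whose mass does not depend on the transmitted spin must contain the constant vector.

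It then remains to decide extremality. For $|A|\ge2$ we verify the Kesten--Stigum condition \cite{KeSt}, and for $|A|=1$ we prove a weighted contraction in total variation. For the intermediate regime we show that the free state is extremal as long as it minimizes the Bethe free energy, and slightly beyond. This combines three known ideas: the link between Bethe functionals and matrix norms \cite{GSV}, the passage from hypercontractivity to entropy contraction \cite{AG}, and entropy criteria for non-reconstruction \cite{FK,GP}. We prove the forms which we need.

\medskip\noindent{\bf Organization of the paper.}
Section \ref{sec:prel} fixes the setting and states the results. Section \ref{sec:key} proves the key lemma, and Section \ref{sec:cons} derives Theorem \ref{thm:dich} from it. Sections \ref{sec:class} and \ref{sec:inter} prove Theorems \ref{thm:class} and \ref{thm:inter}. Two elementary estimates are placed in the appendices.

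\section{Mathematical preliminaries and main results}\label{sec:prel}

\subsection{Gibbs measures on trees}

{\bf Tree and spins.}
Let $(V,E)$ be the tree in which every vertex has $d+1$ neighbors, where $d\ge2$. We fix a root $o$ and write $B_k$ for the ball of radius $k$ around it. The local state space $S$ is finite or countably infinite, with $|S|\ge2$. On $\Omega=S^V$ we have the spins $\sigma_v$, the $\sigma$-algebras $\F_\Lambda$ generated by the spins in $\Lambda\subset V$, and the tail $\sigma$-algebra $\F_\infty=\bigcap_k\F_{V\setminus B_k}$.

\medskip\noindent{\bf Specifications.}
A \emph{transfer operator} is a symmetric function $Q:S\times S\to(0,\infty)$. The kernel $\gamma_\Lambda$ of the associated specification weights a configuration in the finite set $\Lambda$ by the product of $Q$ over all edges meeting $\Lambda$. We assume that all partition functions are finite. Uniform external fields can be absorbed into $Q$.

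In a \emph{gradient model}, $S$ is an Abelian group and $Q(i,j)=Q(i-j)$ for an even function $Q\in\ell^{\frac{d+1}2}(S)$ with $Q(0)=1$. The partition functions are then finite \cite{AHKM}. A \emph{ferromagnetic clock model} is a gradient model with $S=\Z_q$ and $Q=e^{-\beta\bar u}$, where $\bar u(0)=0$ and $\bar u(i)=\bar u(-i)>0$ for $i\ne0$.

\medskip\noindent{\bf Extremal decomposition.}
We use the following facts from \cite[Chapter 7]{Ge}. For a Gibbs measure $\mu$, the conditional law $\mu(\cdot|\F_\infty)(\omega)$ has a version $\pi(\cdot|\omega)$ which is almost surely an extremal Gibbs measure. Its law under $\mu$ is the extremal decomposition measure $\alpha_\mu$. The measure $\mu$ is extremal if and only if it is trivial on $\F_\infty$, that is, if and only if $\pi(\cdot|\omega)=\mu$ almost surely. Distinct extremal Gibbs measures are mutually singular. We write
\[
m_v(i)=m_v^\omega(i):=\pi(\sigma_v=i|\omega),\qquad i\in S,
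\]
for the marginal of the random pure state at $v$.

\medskip\noindent{\bf Homogeneous Markov chain states.}
These are the Gibbs measures obtained by drawing $\sigma_o$ from a probability vector $p$ and propagating outwards, independently along the edges, with a stochastic matrix $P$ which is reversible for $p$. They are invariant under all automorphisms of the tree. Since $Q>0$, all entries of $p$ and $P$ are positive. We put
\[
\Delta(i):=P(i,i),\qquad \av f:=\sum_ip(i)f(i),\qquad Pf(i):=\sum_jP(i,j)f(j).
\]
Products and powers of functions on $S$ are taken pointwise.

\subsection{Gibbs states with finite localization sets}

In a gradient model, the homogeneous Markov chain states correspond to the positive solutions $x\in\ell^{d+1}(S)$ of the boundary law equation, through
\begin{equation}\label{eq:bl}
x=Q*x^d,\qquad p(i)=\frac{x_i^{d+1}}{\|x\|_{d+1}^{d+1}},\qquad P(i,j)=\frac{Q(i-j)x_j^d}{x_i},
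\end{equation}
see \cite{Za} and also \cite{AHKM,AM}. In particular $\Delta=x^{d-1}$. For $n\ge1$, let $\rho=\rho(d,n)$ be the positive root of $(d-1)\rho^{d+1}+dn\rho^{d-1}=n$, and set
\[
\eta(d,n):=\frac{\rho-\rho^d}{(n+\rho^{d+1})^{\frac d{d+1}}},\qquad \kappa:=d^{-\frac1{d-1}} .
\]
Then $\rho<\kappa$. Since $t-t^d$ is maximal on $[0,1]$ at $t=\kappa$, we have
\begin{equation}\label{eq:eta}
\eta(d,n)\le\kappa\Big(1-\frac1d\Big)n^{-\frac d{d+1}} .
\end{equation}

\begin{definition}
Let $A\subset S$ be finite and non-empty. A homogeneous Markov chain state of a gradient model is \emph{$A$-localized} if
\begin{equation}\label{eq:loc}
\|\Delta|_{A^c}\|_{\frac{d+1}{d-1}}<\rho(d,|A|)^{d-1}\qquad\text{and}\qquad\min_A\Delta>\frac1d .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{AHKM}}]\label{thm:exist}
A gradient model has an $A$-localized state whenever
\begin{equation}\label{eq:range}
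\epsilon:=\|Q-\one_{\{0\}}\|_{\frac{d+1}2}\le\eta(d,|A|).
\end{equation}
\end{theorem}

The states $\mu_A$ of \cite{KS} are the ones provided by this theorem. We do not need them to be unique: our results hold for every state satisfying \eqref{eq:loc}.

\subsection{Main results}

\begin{theorem}[Classification of $A$-localized states]\label{thm:class}
Consider a gradient model on a countable Abelian group $S$ and a finite non-empty set $A\subset S$ such that \eqref{eq:range} holds. Let $\mu_A$ be any $A$-localized state.
\begin{enumerate}[i)]
\item If $|A|=1$, then $\mu_A$ is extremal.
\item If $|A|\ge2$, then $\mu_A$ is not extremal, and Theorem \ref{thm:dich} applies to it. In particular, $\alpha_{\mu_A}$ has no atoms and is carried by states with no spatial symmetry.
\end{enumerate}
\end{theorem}

\begin{theorem}[Glassiness at a single site]\label{thm:dich}
Let $S$ be countable, let $Q$ be any transfer operator, and let $\mu$ be a homogeneous Markov chain state which is not extremal.
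\begin{enumerate}[i)]
\item For every $v\in V$, the law of the random vector $m_v$ has no atoms. Hence $\alpha_\mu$ has no atoms, and $\pi(\cdot|\omega)\perp\pi(\cdot|\omega')$ for $\mu\otimes\mu$-almost every $(\omega,\omega')$.
\item Almost surely the vectors $m_v$, $v\in V$, are pairwise distinct. Hence the identity is the only automorphism of the tree which preserves $\pi(\cdot|\omega)$.
\item Suppose that $S$ is finite. For every function $f$ of finitely many spins, $\pi(f|\cdot)$ is either almost surely constant or has an atomless law. For every $a\in S$, the law of $m_v(a)$ is atomless.
\end{enumerate}
\end{theorem}

The \emph{free state} of a clock model is the homogeneous Markov chain state with uniform $p$. For large $\beta$ it is $\Z_q$-localized, and thus glassy by Theorem \ref{thm:class}.

\begin{theorem}[Intermediate regime]\label{thm:inter}
For every ferromagnetic clock model and every $d\ge2$ there are $0<\beta_1<\beta_2$ such that the free state is extremal for all $\beta\le\beta_2$, while there is more than one Gibbs measure for all $\beta\in[\beta_1,\beta_2]$.
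\end{theorem}

\begin{remark}
Part ii) of Theorem \ref{thm:class} fails without a coupling condition. The free Ising state on the tree with $d=2$ is $\Z_2$-localized for all $\epsilon<1$, and by \cite{BRZ} it is extremal once $\epsilon\ge3-2\sqrt2\approx0.172$. For comparison, $\eta(2,2)\approx0.152$.
\end{remark}

\section{Control of the messages: a zero-one law for subspaces}\label{sec:key}

In this section and the next, $\mu$ is an arbitrary homogeneous Markov chain state. For an oriented edge $e=(v,w)$, let $V_e$ be the set of vertices closer to $w$ than to $v$, and let $\T_e:=\bigcap_k\F_{V_e\setminus B_k}$.

\begin{definition}[Messages]
For $e=(v,w)$ and $i\in S$, let
\[
h_e(i):=\frac{\mu(\sigma_v=i|\T_e)}{p(i)},\qquad g_e(i):=\frac{\mu(\sigma_w=i|\T_e)}{p(i)} .
\]
We call $h_e$ the \emph{message} of $e$. Its law on $\R^S$ is denoted by $L$, and its conditional law given $\sigma_v=i$ by $L_i$. By homogeneity, these laws do not depend on $e$.
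\end{definition}

\begin{lemma}[Zero-one law for subspaces]\label{lem:key}
Every finite-dimensional linear subspace $W\subset\R^S$ satisfies $L(W)\in\{0,1\}$.
\end{lemma}

{\bf Preparation.}
We have $\mu(\sigma_v=i|\F_{V_e})=P(\sigma_w,i)$. By reversibility, almost surely
\begin{equation}\label{eq:hPg}
h_e=Pg_e>0,\qquad\av{h_e}=\av{g_e}=1 .
\end{equation}
We fix a Borel set $\mathcal H$ of full $L$-measure whose elements all have the form $Pg$ with $g\ge0$ and $\av g=1$. The definition of $h_e$ gives
\begin{equation}\label{eq:dens}
L_i(dh)=h(i)\,L(dh),\qquad\int h\,L(dh)=\one ,
\end{equation}
where $\one$ is the constant function. In particular, all $L_i$ are equivalent to $L$.

{\bf Outline of the proof.}
Subsection \ref{sub:prod} recalls the recursion for the messages. In Subsection \ref{sub:pull} we show that pulling a subspace back through one step of it does not increase the dimension, up to a null set. In Subsection \ref{sub:max} we apply this to a subspace of maximal mass.

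\subsection{Product formulas}\label{sub:prod}

For a finite subtree $\Lambda$, let $\vec\partial\Lambda$ be the set of oriented edges $(v,w)$ with $v\in\Lambda$ and $w\notin\Lambda$.

\begin{lemma}\label{lem:prod}
\begin{enumerate}[a)]
\item Almost surely, for all $\xi\in S^\Lambda$,
\begin{equation}\label{eq:prod}
\pi(\sigma_\Lambda=\xi|\cdot)=\frac1{Z}\,\mu(\sigma_\Lambda=\xi)\prod_{e=(v,w)\in\vec\partial\Lambda}h_e(\xi_v)
\end{equation}
with a normalization $Z\in(0,\infty)$. The joint law of $(h_e)_{e\in\vec\partial\Lambda}$ is equivalent to $L^{\otimes\vec\partial\Lambda}$.
\item Let $e=(v,w)$, and let $e_1,\dots,e_d$ be the edges from $w$ to its other neighbors. Almost surely
\begin{equation}\label{eq:rec}
g_e=\frac{h_{e_1}\cdots h_{e_d}}{\av{h_{e_1}\cdots h_{e_d}}}.
\end{equation}
Given $\sigma_v=i$, the law of $(h_{e_1},\dots,h_{e_d})$ is $\sum_jP(i,j)L_j^{\otimes d}$.
\end{enumerate}
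\end{lemma}

\begin{proof}
Let $\Lambda\subset B_k$, and define $h_e^k$ like $h_e$, with $\F_{V_e\setminus B_k}$ in place of $\T_e$. Given $\sigma_\Lambda=\xi$, the configurations on the sets $V_e\setminus B_k$, $e\in\vec\partial\Lambda$, are independent. The one belonging to $e=(v,w)$ has density $h^k_e(\xi_v)$ with respect to its unconditional law. Bayes' formula therefore gives \eqref{eq:prod} for $\mu(\sigma_\Lambda=\xi|\F_{V\setminus B_k})$, with $h_e^k$ in place of $h_e$ and a normalization $Z_k$.

Let $k\to\infty$. By backward martingale convergence, the numerators tend to positive finite limits, and the left-hand sides tend to the entries of a probability vector. Hence $Z_k$ has a limit in $(0,\infty)$, and \eqref{eq:prod} follows. By the same conditional independence, the joint law of the messages is a countable mixture of products of the measures $L_i$. This proves a). For b), apply the same argument to the vertex $w$ and the edges $e_1,\dots,e_d$.
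\end{proof}

We record one consequence of \eqref{eq:prod}:
\begin{equation}\label{eq:triv}
\text{if }L=\delta_{\one},\text{ then }\mu\text{ is extremal.}
\end{equation}

\subsection{Pulling back a subspace}\label{sub:pull}

For $D:S\to(0,\infty)$ with $\av D<\infty$, define the linear map $T_Df:=P(Df)$ on the domain $\{f:\av{D|f|}<\infty\}$. By \eqref{eq:dens}, this domain has full $L$-measure.

\begin{lemma}\label{lem:pull}
For every finite-dimensional subspace $W\subset\R^S$ there is a subspace $W_D\subset T_D^{-1}W$ such that
\[
\dim W_D\le\dim W\qquad\text{and}\qquad L\big(T_D^{-1}W\setminus W_D\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $B:=\mathcal H\cap T_D^{-1}W$ and $K(h,h'):=\av{Dhh'}$. For $h=Pg\in\mathcal H$ and $h'\in B$, reversibility and Tonelli's theorem give
\begin{equation}\label{eq:K}
K(h,h')=\av{g\,T_Dh'}\in(0,\infty].
\end{equation}
Choose finitely many $h_1,\dots,h_N\in B$ whose images under $T_D$ span the linear hull of $T_DB$. Since $\int K(h,h_l)L(dh)=\av{Dh_l}<\infty$, the set
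\[
B':=\{h\in B: K(h,h_l)<\infty\text{ for all }l\}
\]
differs from $B$ by a null set. For $h\in B'$, write $T_Dh=\sum_lc_lT_Dh_l$. Then \eqref{eq:K} gives
\[
K(h,h)\le\sum_l|c_l|K(h,h_l)<\infty .
\]
By the Cauchy--Schwarz inequality, $K$ is finite on $B'\times B'$.

Let $W_D$ be the linear hull of $B'$. It suffices to show that $T_D$ is injective on $W_D$. By linearity, $\av{Dhf}=\av{g\,T_Df}$ for all $h=Pg\in B'$ and $f\in W_D$, with absolutely convergent sums. If $T_Df=0$, then $\av{Dhf}=0$ for all $h\in B'$. Hence $\av{Df^2}=0$ and $f=0$.
\end{proof}

\subsection{Subspaces of maximal mass}\label{sub:max}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume that some finite-dimensional subspace has positive mass. Let $k$ be the least dimension of such a subspace. Two distinct $k$-dimensional subspaces meet in an $L$-null set, so for each $i$ the $L_i$-masses of all $k$-dimensional subspaces add up to at most one. Consequently the maximum
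\[
M(i):=\max\{L_i(W):\dim W\le k\}\in(0,1]
\]
is attained.

Write $D=h_2\cdots h_d$. By \eqref{eq:dens}, $\av D<\infty$ for $L^{\otimes(d-1)}$-almost all $(h_2,\dots,h_d)$. If $\dim W\le k$, then \eqref{eq:hPg} and Lemmas \ref{lem:prod} and \ref{lem:pull} give
\begin{equation}\label{eq:sub}
L_i(W)=\sum_jP(i,j)\int L_j(W_D)\,L_j(dh_2)\cdots L_j(dh_d)\le PM(i).
\end{equation}
The integrand is measurable, since it equals $L_j(T_D^{-1}W)$. Thus $M\le PM$. As $\av M=\av{PM}$, we have $M=PM$, and therefore
\[
\sum_{i,j}p(i)P(i,j)\big(M(i)-M(j)\big)^2=2\av{M(M-PM)}=0 .
\]
So $M$ is a constant.

Now choose $W$ with $\dim W\le k$ and $L_i(W)=M$ for some $i$. Then \eqref{eq:sub} is an equality. All $P(i,j)$ are positive and all $L_j$ are equivalent to $L$. Hence, for almost all $(h_2,\dots,h_d)$, we have $L_j(W_D)=M$ for every $j\in S$. By \eqref{eq:dens}, this says that
\[
\int_{W_D}h\,L(dh)=M\one .
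\]
A finite-dimensional subspace of $\R^S$ is defined by linear equations in finitely many coordinates each, so it is stable under coordinatewise integration. It follows that $\one\in W_D$, that is,
\[
P(h_2\cdots h_d)\in W\qquad\text{for $L^{\otimes(d-1)}$-almost all }(h_2,\dots,h_d).
\]
If $d\ge3$, we integrate out $h_3,\dots,h_d$ using \eqref{eq:dens}. In all cases we obtain $Ph\in W$ for $L$-almost every $h$. Lemma \ref{lem:pull} with $D=\one$ now yields a subspace $W_{\one}$ of full mass and of dimension at most $k$.

Finally, let $W'$ be any finite-dimensional subspace with $L(W')>0$. Then $W'\cap W_{\one}$ has positive mass, so its dimension is at least $k$. Hence $W'\supset W_{\one}$ and $L(W')=1$.
\end{proof}

\section{Consequences: Glassiness at a single site}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose that a line through the origin has positive $L$-measure. By Lemma \ref{lem:key} it has full measure. Since $\av h=1$ almost surely, $L$ is then a point mass, and $L=\delta_{\one}$ by \eqref{eq:dens}. This is excluded by \eqref{eq:triv}. So every line through the origin is $L$-null. By Lemma \ref{lem:prod} a), when we show that an event is null we may treat the messages $h_e$, $e\in\vec\partial\Lambda$, as independent with law $L$.

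i) By \eqref{eq:prod}, $m_v$ is proportional to $p\,h_0h_1\cdots h_d$, where $h_0,\dots,h_d$ are the messages of the edges leaving $v$. For fixed $h_1,\dots,h_d$, a prescribed value of $m_v$ confines $h_0$ to a line. Hence $m_v$ has no atoms. In particular $\alpha_\mu$ has none, so two independent pure states are almost surely distinct, and therefore singular.

ii) Let $u\ne v$, let $\Lambda$ be the path between them, and let $e_0\in\vec\partial\Lambda$ start at $u$. By \eqref{eq:prod},
\[
\pi(\sigma_u=i,\sigma_v=j|\cdot)=Z^{-1}h_{e_0}(i)\,c(i,j),
\]
where $c(i,j)>0$ depends only on the other messages, and $c(i):=\sum_jc(i,j)$ is almost surely finite. Thus $m_u$ is proportional to $(h_{e_0}(i)c(i))_{i\in S}$, and $m_v=m_uR$ with $R(i,j):=c(i,j)/c(i)$. The positive stochastic matrix $R$ has at most one invariant probability vector. So, once the other messages are fixed, the event $m_u=m_v$ confines $h_{e_0}$ to a line. This event is therefore null, and there are only countably many pairs $u,v$.

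iii) Let $S$ be finite, and let $W_*$ be the smallest subspace of $\R^S$ of full $L$-measure. It contains $\one$ by \eqref{eq:dens}. By Lemma \ref{lem:key}, a non-zero linear form on $W_*$ vanishes only on an $L$-null set.

The same holds for a non-zero multilinear form $G$ on $W_*^N$ and the measure $L^{\otimes N}$, by induction on $N$. Indeed, choose $\phi\in W_*$ with $G(\phi,\cdot)\not\equiv0$. For almost all $(h_2,\dots,h_N)$ we have $G(\phi,h_2,\dots,h_N)\ne0$, and then $G(\cdot,h_2,\dots,h_N)$ is a non-zero linear form.

If $f$ depends only on the spins in the finite subtree $\Lambda$, then $\pi(f|\cdot)=t$ is equivalent to
\[
\sum_{\xi\in S^\Lambda}\big(f(\xi)-t\big)\,\mu(\sigma_\Lambda=\xi)\prod_{e=(v,w)\in\vec\partial\Lambda}h_e(\xi_v)=0 .
\]
The left-hand side is multilinear in the messages. So either this event is null, or the form vanishes identically on $W_*$ and the event has probability one.

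Finally, suppose that $m_v(a)$ has an atom. Then $m_v(a)$ is almost surely equal to its mean $p(a)$, and therefore
\[
h_0(a)\cdots h_d(a)=\av{h_0\cdots h_d}\qquad\text{for all }h_0,\dots,h_d\in W_* .
\]
Inserting $(h,\one,\dots,\one)$ and $(h,h,\one,\dots,\one)$ gives $\av{h^2}=\av h^2$. Thus every $h\in W_*$ is constant and $W_*$ is a line, a contradiction.
\end{proof}

\section{Extremality and non-extremality of $\mu_A$}\label{sec:class}

We now prove Theorem \ref{thm:class}. Let $n=|A|$, let $x$ be the solution of \eqref{eq:bl} belonging to $\mu_A$, and put $\bar Q:=Q-\one_{\{0\}}$. Since $x^{d-1}=\Delta\le1$, condition \eqref{eq:loc} gives
\begin{equation}\label{eq:x}
r:=\|x\one_{A^c}\|_{d+1}<\rho<\kappa<x_i\le1\qquad\text{for all }i\in A.
\end{equation}
Young's convolution inequality reads
\begin{equation}\label{eq:young}
\|\bar Q*z\|_{d+1}\le\epsilon\|z\|_{\frac{d+1}d}.
\end{equation}
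Applied to $z=x^d\one_{S\setminus\{i\}}$, it shows that
\begin{equation}\label{eq:point}
x_i-x_i^d\le\epsilon\,\|x\one_{S\setminus\{i\}}\|_{d+1}^d\qquad\text{for all }i\in S.
\end{equation}

\subsection{Non-extremality for $|A|\ge2$}

For infinite $S$ the spectrum of $P$ need not be discrete. We therefore include a proof of the version of the Kesten--Stigum criterion which we use.

\begin{lemma}\label{lem:KS}
A homogeneous Markov chain state is not extremal if, for some $a\in S$,
\begin{equation}\label{eq:KS}
\frac{\Delta(a)-p(a)}{1-p(a)}>\frac1{\sqrt d}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $P$ is a self-adjoint contraction on the mean-zero functions in $\ell^2(p)$. The left-hand side of \eqref{eq:KS} is the Rayleigh quotient of $\one_{\{a\}}-p(a)$. So for some $t>d^{-1/2}$, the spectral subspace of $[t,1]$ contains a mean-zero function $f$ with $\av{f^2}=1$. On this subspace $P$ is invertible, and $f_k:=P^{-k}f$ satisfies $\av{f_k^2}\le t^{-2k}$.

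Let $Y_k$ be the average of $f_k(\sigma_v)$ over the vertices $v$ at distance $k$ from $o$. Then $(Y_k)$ is a martingale for $(\F_{B_k})$. There are at least $d^k$ such vertices, and their spins are independent given $\F_{B_{k-1}}$. Hence $\mu((Y_k-Y_{k-1})^2)\le(dt^2)^{-k}$, which is summable. So $Y_k$ converges almost surely and in $L^2$ to a tail-measurable $Y$. Since $\mu(Y|\sigma_o)=f(\sigma_o)$, the limit is not constant.
\end{proof}

Let $n\ge2$, choose $a\in A$ with $x_a$ maximal, and put
\[
\zeta:=\frac{\|x\one_{S\setminus\{a\}}\|_{d+1}}{x_a},\qquad s:=\frac1{\sqrt d}.
\]
The following estimate is proved in Appendix A.

\begin{lemma}\label{lem:numA}
If $n\ge2$ and \eqref{eq:range} holds, then $\epsilon(\zeta^{-1}+s\zeta^d)<1-s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:class} ii)]
We have $p(a)=(1+\zeta^{d+1})^{-1}$, and \eqref{eq:point} gives $\Delta(a)\ge(1+\epsilon\zeta^d)^{-1}$. Hence
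\[
\frac{\Delta(a)-p(a)}{1-p(a)}\ge\frac{1-\epsilon\zeta^{-1}}{1+\epsilon\zeta^d}>s
\]
by Lemma \ref{lem:numA}. Lemma \ref{lem:KS} and Theorem \ref{thm:dich} complete the proof.
\end{proof}

\begin{remark}\label{rem:potts}
Consider the Potts model, where $Q(i)=e^{-\beta}$ for $i\ne0$. If $n\ge2$ and $q\ge n+7^{d+1}$, then at no $\beta>0$ is there an extremal $A$-localized state with $|A|=n$. Indeed, \eqref{eq:bl} reads $x_i=(1-e^{-\beta})x_i^d+c$ with $c>0$ independent of $i$. Thus $x\ge c$, and \eqref{eq:x} gives $c\le\kappa/7$. It follows that $1-\Delta(a)\le c/x_a\le1/7$ for all $a\in A$. For $a\in A$ with $p(a)\le1/2$, the left-hand side of \eqref{eq:KS} is then at least $5/7>d^{-1/2}$. Related results for $d=2$ are in \cite{KR}.
\end{remark}

\subsection{Extremality for $|A|=1$}

By a translation in $S$ we may assume that $A=\{0\}$. The following estimates are proved in Appendix B.

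\begin{lemma}\label{lem:numB}
Let $A=\{0\}$ and $\epsilon\le\eta:=\eta(d,1)$. Then $\theta:=dr^{d-1}$ and $\chi:=r/x_0$ satisfy
\[
\theta(1+\eta+\eta^2)<1\qquad\text{and}\qquad\frac d{d+1}\,\chi^{\frac{d+1}d}\le\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:class} i)]
Fix $e=(v,w)$. Let $\nu_k^j$ be the law, given $\sigma_w=j$, of the spins in $V_e$ at distance $k$ from $w$. Let $t_k(j)\in[0,1]$ be the total variation distance between $\nu_k^j$ and $\nu_k^0$. We have $\nu_{k+1}^j=(\sum_lP(j,l)\nu_k^l)^{\otimes d}$ and
\[
\sum_lP(j,l)\nu_k^l-\sum_lP(0,l)\nu_k^l=\sum_{l\ne0}\big(P(j,l)-P(0,l)\big)(\nu_k^l-\nu_k^0).
\]
Total variation is subadditive over products, so
\begin{equation}\label{eq:tv}
t_{k+1}(j)\le d\sum_{l\ne0}\big(P(j,l)+P(0,l)\big)t_k(l).
\end{equation}

Put $y_k:=xt_k\in\ell^{d+1}(S)$, $z:=x^{d-1}y_k$ and $\bar z:=\bar Q*z$. Both $y_k$ and $z$ vanish at $0$, and H\"older's inequality gives
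\[
\|z\|_{d+1}\le\|z\|_{\frac{d+1}d}\le r^{d-1}\|y_k\|_{d+1}.
\]
Multiplying \eqref{eq:tv} by $x_j$ and using \eqref{eq:bl}, we get
\[
y_{k+1}(j)\le d\Big(z_j+\bar z_j+\frac{x_j}{x_0}\bar z_0\Big),\qquad j\ne0 .
\]
By H\"older's inequality in two coordinates, Lemma \ref{lem:numB} and \eqref{eq:young},
\[
\|\bar z\one_{A^c}\|_{d+1}+\chi\bar z_0\le\big(1+\chi^{\frac{d+1}d}\big)^{\frac d{d+1}}\|\bar z\|_{d+1}\le(1+\eta)\,\eta\,\|z\|_{\frac{d+1}d}.
\]
Altogether,
\[
\|y_{k+1}\|_{d+1}\le\theta(1+\eta+\eta^2)\|y_k\|_{d+1}.
\]
By Lemma \ref{lem:numB}, $t_k(j)\to0$ for every $j$. The Markov property gives $|\mu_A(C|\sigma_w=j)-\mu_A(C|\sigma_w=0)|\le t_k(j)$ for all $C\in\T_e$ and all $k$. Hence $\T_e$ is independent of $\sigma_w$. This means that $g_e=h_e=\one$, and \eqref{eq:triv} applies.
\end{proof}

\section{The intermediate regime}\label{sec:inter}

In this section $\mu$ is the free state of a ferromagnetic clock model. Thus $p$ is uniform and $P(i,j)=P_\beta(i,j)=Q(i-j)/\|Q\|_1$. For a probability vector $m$ on $\Z_q$, let $I(m):=\sum_im(i)\log\frac{m(i)}{p(i)}$. For a probability measure $\nu$ on $\Z_q^2$ with marginals $\nu_1,\nu_2$, the Bethe free energy per edge, relative to the free state, is
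\[
F_\beta(\nu):=\sum_{i,j}\nu(i,j)\log\frac{\nu(i,j)}{p(i)P_\beta(i,j)}-\frac d{d+1}\big(I(\nu_1)+I(\nu_2)\big).
\]
It is jointly continuous in $(\beta,\nu)$ and vanishes at the edge marginal of the free state. So $\Phi(\beta):=\min_\nu F_\beta(\nu)$ is continuous and non-positive.

\subsection{Minimizers of the free energy}

\begin{lemma}\label{lem:min}
Every minimizer $\nu$ of $F_\beta$ is strictly positive and satisfies
\begin{equation}\label{eq:crit}
\nu(i,j)=c\,Q(i-j)\big(\nu_1(i)\nu_2(j)\big)^{\frac d{d+1}}
\end{equation}
for a constant $c$. If $\Phi(\beta)<0$, then there is more than one Gibbs measure.
\end{lemma}

\begin{proof}
If $\nu$ has a zero, then it has a zero $(i,j)$ at which at least one of $\nu_1(i)$, $\nu_2(j)$ is positive. Replacing $\nu$ by $(1-t)\nu+t\delta_{(i,j)}$ changes $F_\beta$ by $bt\log t+O(t)$ with $b\in\{1,\frac1{d+1}\}$. This is negative for small $t$, a contradiction. So $\nu>0$, and \eqref{eq:crit} is the Lagrange condition.

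Consider the tree-indexed Markov chain in which every edge, read from its even to its odd endpoint, has law $\nu$. The probability of a configuration on $B_k$, $k\ge1$, is the product of $\nu$ over the edges, divided by the $d$-th power of the single-site marginal at each vertex of $B_{k-1}$. By \eqref{eq:crit}, these marginals cancel. What remains is the product of $Q$ over the edges, times a function of the spins in $B_k\setminus B_{k-1}$. So this chain is a Gibbs measure. If $F_\beta(\nu)<0$, its edge marginal differs from that of the free state.
\end{proof}

\subsection{Strict contraction of entropy}

\begin{lemma}\label{lem:ent}
Consider the condition
\begin{equation}\label{eq:sdpi}
d\,I(mP_\beta)<I(m)\qquad\text{for all probability vectors }m\ne p .
\end{equation}
\begin{enumerate}[a)]
\item If \eqref{eq:sdpi} holds, then the free state is extremal.
\item If $\Phi(\beta)=0$, then \eqref{eq:sdpi} holds in a neighborhood of $\beta$.
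\end{enumerate}
\end{lemma}

\begin{proof}
a) This is the criterion of \cite{GP}. In the notation of Lemma \ref{lem:prod} b), let $m:=pg_e$, so that $mP=ph_e$, and let $Z:=\av{h_{e_1}\cdots h_{e_d}}$. The joint law of $h_{e_1},\dots,h_{e_d}$ has density $Z$ with respect to $L^{\otimes d}$, so $\mu(\log Z)\ge0$. By \eqref{eq:rec} and homogeneity,
\[
\mu\big(I(m)\big)=\mu\big(\log g_e(\sigma_w)\big)\le\sum_{l=1}^d\mu\big(\log h_{e_l}(\sigma_w)\big)=d\,\mu\big(I(mP)\big).
\]
Together with \eqref{eq:sdpi}, this forces $m=p$ almost surely, and \eqref{eq:triv} applies.

b) We first prove \eqref{eq:sdpi} at $\beta$ itself. For $\nu(i,j)=m(i)P(i,j)$ we have
\[
0\le(d+1)F_\beta(\nu)=I(m)-d\,I(mP).
\]
If equality holds, then $\nu$ is a minimizer. By \eqref{eq:crit}, $\nu_2=mP$ is then constant. Hence $I(m)=d\,I(mP)=0$ and $m=p$.

Next let $P\phi=\lambda\phi$, where $\phi$ is real, $\av\phi=0$ and $\av{\phi^2}=1$. Take $\nu(i,j)=p(i)P(i,j)(1+t\phi(i)\pm t\phi(j))$, with the sign chosen so that $\pm\lambda=|\lambda|$. A Taylor expansion gives
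\[
F_\beta(\nu)=t^2\,\frac{(1+|\lambda|)(1-d|\lambda|)}{d+1}+O(t^3).
\]
Hence $|\lambda|\le1/d$. So the symmetric matrix $P_\beta$ has Euclidean norm at most $1/d$ on the vectors with sum zero.

Now suppose that $b_k\to\beta$ and $d\,I(m^kP_{b_k})\ge I(m^k)$ for some probability vectors $m^k\ne p$. By \eqref{eq:sdpi} at $\beta$, the only limit point of $(m^k)$ is $p$. Since $I(m)\sim\frac q2\|m-p\|_2^2$ as $m\to p$, we obtain
\[
\limsup_{k\to\infty}\frac{I(m^kP_{b_k})}{I(m^k)}\le\frac1{d^2}<\frac1d,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inter}]
At $\beta=0$, the first term of $F_0(\nu)$ is at least $I(\nu_1)+I(\nu_2)$, so $\Phi(0)=0$. On the other hand,
\[
F_\beta(\delta_{(0,0)})=\log\|Q\|_1-\frac{d-1}{d+1}\log q
\]
is negative for large $\beta$. Hence $\beta_*:=\inf\{\beta\ge0:\Phi(\beta)<0\}$ is finite, and $\Phi=0$ on $[0,\beta_*]$. By Lemma \ref{lem:ent}, the free state is extremal on $[0,\beta_*+\delta)$ for some $\delta>0$. The open set $\{\Phi<0\}$ meets $(\beta_*,\beta_*+\delta)$, so their intersection contains an interval $[\beta_1,\beta_2]$ with $\beta_1<\beta_2$. On this interval, Lemma \ref{lem:min} gives non-uniqueness.
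\end{proof}

\section*{Open problems}\addcontentsline{toc}{section}{Open problems}

Outside the range \eqref{eq:range}, Theorem \ref{thm:dich} reduces glassiness to non-extremality, but we do not locate the transition. That question contains the reconstruction problem for the Potts model. It would also be interesting to decide which of the non-perturbative $\Z$-valued states of \cite{AM} are extremal.

For infinite $S$ we have shown that the vector $m_v$ has an atomless law, but not that each of its entries has one. Our proof of Theorem \ref{thm:dich} iii) would require a version of Lemma \ref{lem:key} for hyperplanes.

\section*{Appendix A: Proof of Lemma \ref{lem:numA}}\addcontentsline{toc}{section}{Appendix A}

By \eqref{eq:eta}, we have $\epsilon\le\kappa(1-s^2)n^{-\frac d{d+1}}$. It is therefore enough to show that $\Gamma(\zeta)<1$ for the convex function
\[
\Gamma(t):=\kappa(1+s)\,n^{-\frac d{d+1}}\big(t^{-1}+st^d\big),\qquad t>0 .
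\]
By \eqref{eq:x} and the choice of $a$, we have $\kappa\le\zeta\le n^{\frac1{d+1}}$. The values at the endpoints are
\[
\Gamma(\kappa)=n^{-\frac d{d+1}}(1+s)(1+\kappa^2s^3),\qquad\Gamma\big(n^{\frac1{d+1}}\big)=\kappa(1+s)\Big(\frac1n+s\Big).
\]
Both decrease in $n$. Direct evaluation gives the following upper bounds.
\[
\begin{array}{c|cccc}
(d,n)&(2,3)&(3,2)&(4,2)&(5,2)\\ \hline
\Gamma(\kappa)&0.894&0.999&0.905&0.845\\
\Gamma(n^{1/(d+1)})&0.889&0.982&0.945&0.917
\end{array}
\]
For $d\ge6$ and $n=2$, the first value is at most $2^{-6/7}(1+6^{-1/2})(1+6^{-3/2})<0.84$. The second is less than one because
\[
(1+s)\Big(\frac12+s\Big)=1+\frac{2+3\sqrt d-d}{2d}<1+\frac{\log d}d\le\frac1\kappa .
\]
Here we used $2+3\sqrt d-d\le3\sqrt6-4<2\log6$. By convexity, this settles all cases except $d=n=2$.

Let $d=n=2$, so that $\kappa=\frac12$ and $\epsilon\le\frac14\,2^{-2/3}$. For $i\in A$, \eqref{eq:x} and \eqref{eq:point} give
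\[
x_i-x_i^2\le\epsilon\Big(\frac98\Big)^{2/3}<\frac3{16}.
\]
Since $x_i>\frac12$, it follows that $x_i>\frac34$. Hence $\zeta\ge\frac34$ and $\zeta^3\le1+(\frac23)^3<1.1^3$. Finally, $\Gamma(\frac34)<0.94$ and $\Gamma(1.1)<0.95$. \qed

\section*{Appendix B: Proof of Lemma \ref{lem:numB}}\addcontentsline{toc}{section}{Appendix B}

Put $\alpha:=\frac{d-1}{d+1}$. Bernoulli's inequality gives $(1-\frac1d)^{d-1}\ge\frac1d$, that is, $\kappa\le1-\frac1d$. So by \eqref{eq:eta} and \eqref{eq:x},
\[
\epsilon\le\eta\le\Big(1-\frac1d\Big)^2\le\alpha\qquad\text{and}\qquad\theta<1 .
\]

\noindent{\bf Step 1: $\|x\|_{d+1}\le1$.}
Multiply the equation $x_j=(Q*x^d)(j)$ by $x_j^d$ and sum over $j\ne0$. Using \eqref{eq:young}, H\"older's inequality and $\sum_{j\ne0}Q(j)x_j^d=x_0-x_0^d$, we obtain
\[
r^{d+1}\le(1+\epsilon)r^{2d}+x_0^d(x_0-x_0^d).
\]
Here $(1+\epsilon)r^{d-1}\le(1+\alpha)/d=1-\alpha$. With $\tau:=x_0^{d+1}$, Bernoulli's inequality now gives
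\[
\alpha r^{d+1}\le\tau-\tau^{1+\alpha}\le\alpha(1-\tau),
\]
which is the claim.

\medskip\noindent{\bf Step 2: the first inequality.}
Restrict $x=x^d+\bar Q*x^d$ to $A^c$ and take norms. By \eqref{eq:young} and Step 1, $r\le r^d+\eta$, that is,
\begin{equation}\label{eq:r}
r\Big(1-\frac\theta d\Big)\le\eta .\tag{B.1}
\end{equation}
Let $\theta_0:=d\rho^{d-1}\in(0,1)$ and $N:=1+\rho^{d+1}$. The definitions of $\rho$ and $\eta$ for $n=1$ give
\[
1-\theta_0=(d-1)\rho^{d+1},\qquad1-\frac{\theta_0}d=\frac{d-1}dN,\qquad\eta=\frac{d-1}d\,\rho\,N^{\frac1{d+1}} .
\]
Insert the last identity into \eqref{eq:r} and raise to the power $d-1$. With Bernoulli's inequality, this yields
\[
\theta(2-\theta)\le\theta\Big(1+\frac{1-\theta}{d-1}\Big)^{d-1}\le\theta_0N^\alpha .
\]
The same three identities, together with $N^\alpha\le1+\alpha\rho^{d+1}$, show that
\[
\theta_0N^\alpha\le\theta_0+(1-\theta_0)\frac{\theta_0}{d+1},\qquad\eta^2\,\theta_0N^\alpha=(1-\theta_0)\Big(1-\frac{\theta_0}d\Big).
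\]
The two right-hand sides add up to less than one. Hence $\theta(2-\theta)(1+\eta^2)<1$. On the other hand, $\theta_1:=(1+\eta+\eta^2)^{-1}$ satisfies
\[
\theta_1(2-\theta_1)(1+\eta^2)=1+\eta^4\theta_1^2>1 .
\]
Since $t(2-t)$ increases on $[0,1]$, we conclude that $\theta<\theta_1$.

\medskip\noindent{\bf Step 3: the second inequality.}
By \eqref{eq:point}, $x_0-x_0^d\le\eta r^d$. As $r<x_0\le1$, this gives $x_0\ge x_0^{d-1}\ge1-\eta\theta/d$. Using \eqref{eq:r} and $(1+\eta)\theta<1$, we get
\[
\chi\le\frac\eta{(1-\theta/d)(1-\eta\theta/d)}\le\frac\eta{1-(1+\eta)\theta/d}\le\frac d{d-1}\,\eta\le1-\frac1d .
\]
Thus $\chi^{1/d}\le1-d^{-2}$, and
\[
\frac d{d+1}\,\chi^{\frac{d+1}d}\le\frac d{d+1}\cdot\frac d{d-1}\,\eta\,\big(1-d^{-2}\big)=\eta .
\]
This completes the proof. \qed

\end{document}
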